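# Beyond 5/4: a quadratic family, the exponent 10/7, and logarithmic growth for lexicographically least power-free words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf w_{a/b}$ be the lexicographically least infinite word on the nonnegative integers that avoids $a/b$-powers. Rowland and Stipulanti determined $\mathbf w_{5/4}$. We determine $\mathbf w_{a/b}$ for a new set of exponents of positive density, all with even denominator, and we prove their conjecture for $10/7$. For every exponent, we improve the known bound $O(\sqrt n)$ on the $n$th letter to $O(\log n)$. We also show that descriptions of the kind found for $5/4$ can be verified by a single algorithm. No proof uses a computer.

## 1. Known and new results

Let $a>b\ge1$ be coprime and put $\alpha=a/b$. An *$a/b$-power of order $m\ge1$* is a word of length $ma$ with period $mb$. Write $\mathbf w_{a/b}=w(0)w(1)\cdots$.

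### Previous results

Guay-Paquet and Shallit [GS] determined $\mathbf w_a$ for integers $a$, and Rowland and Shallit [RSh] determined $\mathbf w_{3/2}$.

Pudwell and Rowland [PR] showed that $\mathbf w_{a/b}=\mathbf w_a$ for $a/b\ge2$. Below $2$, they treated finitely many sporadic exponents and three infinite families. These families use $k$-uniform morphisms with $k$ linear in $a,b$, such as $k=2a-b$ and $k=5a-4b$. For all exponents they proved $w(i)=O(\sqrt i)$ [PR, Theorem 9].

Rowland and Stipulanti [RS] determined $\mathbf w_{5/4}$. Its letters satisfy a recurrence of the form
$$
w(ki+r+j)=\begin{cases}\gamma(ki+j)&\text{if }0\le j\le k-2,\\ w(i+s)+\delta(i)&\text{if }j=k-1\end{cases}\qquad(i\ge0).\tag{$*$}
$$
Here $k\ge2$, $r,s\ge0$, $r+k-1>s$, and $\gamma,\delta$ are periodic sequences of nonnegative integers. For $5/4$, one has $k=6$ and $\delta$ has period $8$. They proved that every integer sequence satisfying $(*)$ is $k$-regular. They also conjectured recurrences for five more exponents, including $10/7$, and asked whether their proof strategy extends to other exponents. I know of no later progress on these problems.

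### New results

Except in Section 7, we number positions from $1$ and write $W(n)=w(n-1)$. A *mark* is a position with a nonzero letter. If the marks are $n_1<n_2<\cdots$, the *gap sequence* is $n_1,\,n_2-n_1,\dots$.

**Theorem 1.** *Suppose that $7/5<a/b<3/2$, $b\equiv2\pmod 4$ and $\gcd(4a+5,b)=1$. Put*
$$Q=2a-b,\qquad k=(2a-b)^2+5(a-b),$$
$$A=a,\quad C=a-b,\quad D=3b-2a,\quad X=2a-2b,\quad Y=2b-a,\quad Z=3a-4b.$$
*Define a word $u$ of length $k-1$ as follows. The word $u1$ has gap sequence*
$$ACC\,(XYXYZY)^{Q/2-1}\,XYXYZ\,DZ,\tag{1}$$
*and its nonzero letters are all $1$, except for a $2$ at position $(a+1)Q$. Then $\mathbf w_{a/b}$ is the fixed point of $\varphi(n)=u\,(n+1)$. In particular, it is $k$-regular.*

Among the reduced fractions in $(7/5,3/2)$, ordered by denominator, these exponents have density
$$\frac16\prod_{p\ne2,5}\Bigl(1-\frac1{p^2-1}\Bigr)\approx0.138.$$
This is the product of the local densities. The sieve converges because a prime $p$ excludes only $O(N^2/p^2)$ pairs with $b\le N$.

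As I recall them, the sporadic cases of [PR] include some small members of this family, such as $31/22$ with $k=1645$ and $37/26$ with $k=2359$. Those values suggested the formula for $k$, and I claim no novelty for those finitely many cases.

**Theorem 2.** *Let $g=(6,4,6,4,2,4)$, and let exponents denote repetition. The gap sequence of $\mathbf w_{10/7}$ is*
$$10,3,3,\ g^9,\ 6,4,6,4,2,1,2,\ 10,3,3,\ g^3,\ 6,4,6,4,1,\ (5)^9,\ 4,2,4,\ g^\omega.\tag{2}$$
*Its nonzero letters are all $1$, except that $W(339)=2$ and $W(26n+403)=W(n)+1$ for $n\ge2$.*

Thus $w(428)=0$ and $w(26i+428)=w(i)+1$ for $i\ge1$. This is the conjecture of [RS], also recorded in OEIS entry A277154. The word satisfies $(*)$ with $(k,r,s)=(26,455,2)$, so it is $26$-regular.

The other two results hold for every exponent.

**Theorem 3.** *For every $\alpha=a/b>1$, the letters of $\mathbf w_{a/b}$ satisfy*
$$W(n)\le 2\log_\alpha n\qquad\text{and}\qquad \#\{n\le N: W(n)\ge K\}\le16a^2N\alpha^{-K/2}.$$

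The order $\log n$ is best possible, since $W(k^e)=e$ in Theorem 1.

**Theorem 4.** *There is an algorithm for the following problem. The input is $a/b$, a recurrence $(*)$ in which the period of $\delta$ divides a power of $k$, and nonnegative initial values $w(0),\dots,w(r-1)$. The algorithm decides whether the resulting sequence is $\mathbf w_{a/b}$.*

The recurrence for $5/4$ is one such input, as is every recurrence $(*)$ with constant $\delta$. I make no claim about the efficiency of the algorithm. Whether every $\mathbf w_{a/b}$ is $k$-regular for some $k$ remains open.

## 2. Conventions

Intervals are sets of integers, "power" means $a/b$-power, and $c=a-b$. A power of order $m$ ending at position $n$ has two *windows*,
$$I=(n-mc,n]\qquad\text{and}\qquad I'=I-mb,$$
which carry the same word. If $a/b<2$, exactly $m(b-c)$ positions lie between them. A window *contains a gap* if it contains the marks at both ends of that gap.

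A word $W$ equals $\mathbf w_{a/b}$ if and only if both of the following hold:

- $W$ contains no power.
- Lowering any letter to any smaller value creates a power ending at that letter.

This standard criterion, and the use of zero runs of symbolic length, follow [PR].

## 3. Two local lemmas

In Sections 3–5 we assume $7/5<a/b<3/2$. Put $d=3b-2a$ and $P=2Q$. Then
$$0<2d<c,\qquad b=2c+d,\qquad a=3c+d,\qquad Q=4c+d.$$
The six gap lengths are distinct:
$$D=d<Z=c-d<C=c<Y=c+d<X=2c<A=3c+d.$$

Define
$$R=\{0,\,2c,\,3c+d,\,4c,\,5c+d,\,7c+d\}+P\mathbb Z.$$
Equivalently,
$$R=\{iQ+ec:\ -1\le e\le4,\ e\equiv i \pmod 2\}.\tag{3}$$
Starting at $5c+d$, the gaps of $R$ are $XYXYZY$, repeated. Since $Z$ occurs once in this cycle, the least period of $R$ is $P$.

We also need a set that joins two translates of $R$:
$$T=\bigl((R-5c)\cap(-\infty,-c]\bigr)\ \cup\ \{-c+d,\,0,\,a,\,Q\}\ \cup\ \bigl(R\cap(Q,\infty)\bigr).$$
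Its gaps are $\cdots XYXYZ\,DZ\,ACC\,XYXYZY\cdots$. Its elements near $0$ are
$$-6c-d,\ -5c,\ -3c,\ -2c+d,\ -c,\ -c+d,\ 0,\ 3c+d,\ 4c+d,\ 5c+d,\ 7c+d,\ 8c+2d,\ 10c+2d.$$

**Lemma 5.** *Let $S\in\{R,T\}$ and $m\in\{1,2\}$. Every interval of $mc$ integers meets the symmetric difference $S\triangle(S+mb)$. Hence no power of order $1$ or $2$ lies in an interval where the marks agree with a translate of $R$ or $T$.*

*Proof.* Call an increasing list of elements of $S\triangle(S+mb)$ a *chain* if its steps are at most $mc$.

For $S=R$ we need a chain spanning one period. Modulo $P$,
$$R+b=\{c,\ 2c+d,\ 4c+d,\ 5c+2d,\ 6c+d,\ 7c+2d\},$$
$$R+2b=\{0,\ c+d,\ 3c+d,\ 4c+2d,\ 6c+2d,\ 7c+3d\}.$$
The chains are:

- $m=1$: $\ 0,\ c,\ 2c,\ 2c+d,\ 3c+d,\ 4c+d,\ 5c+d,\ 6c+d,\ 7c+d,\ 7c+2d,\ P$.
- $m=2$: $\ 2c,\ 4c,\ 5c+d,\ 7c+d,\ 7c+3d,\ P+c+d,\ P+2c$.

For $S=T$, the symmetric difference agrees with that of $R-5c$ on $(-\infty,-c]$, and with that of $R$ on $(Q+mb,\infty)$. So we need only a chain from $-c$ to a point beyond $Q+mb$. We have
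$$T+b=\{\dots,-3c+d,\ -c+d,\ 2d,\ c+d,\ c+2d,\ 2c+d,\ 5c+2d,\ 6c+2d,\ 7c+2d,\dots\},$$
$$T+2b=\{\dots,-2c+d,\ -c+2d,\ c+2d,\ 2c+3d,\ 3c+2d,\ 3c+3d,\ 4c+2d,\ 7c+3d,\ 8c+3d,\ 9c+3d,\dots\}.$$
The chains are:

- $m=1$: $\ -c,\ 0,\ 2d,\ c+2d,\ 2c+d,\ 3c+d,\ 4c+d,\ 5c+d,\ 5c+2d,\ 6c+2d,\ 7c+d$.
- $m=2$: $\ -c,\ 0,\ c+2d,\ 3c+d,\ 5c+d,\ 7c+d,\ 7c+3d,\ 9c+3d$. ∎

**Lemma 6.** *Suppose that the gap sequence up to a mark $n$ ends with one of the patterns below. For the last two patterns, suppose also that the mark ending the first gap and the mark beginning the last gap both carry the letter $1$. Then replacing $W(n)$ by $0$ creates a power ending at $n$.*

| Pattern | Order | First window $I'$ | Word in both windows |
|---|---|---|---|
| $A$, $XY$, $YX$, $YZY$ | 1 | $(0,c]$ | $0^c$ |
| $AC$ | 1 | $(c,2c]$ | $0^c$ |
| $ACC$ | 1 | $(2c,3c]$ | $0^c$ |
| $ACCX$ | 2 | $(c-d,3c-d]$ | $0^{2c}$ |
| $XYXYZ$ | 2 | $(c-d,3c-d]$ | $0^{c+d-1}10^{c-d}$ |
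| $XYZDZ$ | 1 | $(2c-d,3c-d]$ | $0^{d-1}10^{c-d}$ |

*Proof.* In the table, positions are measured from the start of the pattern. A pattern of total length $L$ has $I'=(L-ma,L-mb]$, as listed.

In the first four rows, $I'$ lies strictly inside the first gap, and the last gap has length at least $mc$. In the last two rows, the only mark in $I'$ is $2c$, and $I$ consists of the last two gaps. ∎

## 4. Proof of Theorem 1

Since $b\equiv2\pmod4$, both $a$ and $c$ are odd, and $4\mid d$. Therefore $c\ge9$, $Q\ge40$ and $4\mid Q$. Also $Q=b+2c$ and $k\equiv a(4a+5)\pmod b$, so
$$\gcd(c,Q)=1,\qquad\gcd(b,P)=2,\qquad\gcd(b,k)=1.$$

Let $W$ be the fixed point of $\varphi$. Then $W(kn)=W(n)+1$, and $W$ is $k$-periodic away from the multiples of $k$. Its marks are the positive elements of a $k$-periodic set $S\subset\mathbb Z$.

By (1) and $P\mid Q^2$, the set $S$ agrees with $T$ on $(Q-k,Q^2+Q)$. In particular, it agrees with $R$ on
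$$J=(Q,\ Q^2+Q).$$
The position $t=(a+1)Q$ is a multiple of $P$ and carries the only $2$ in $J$. It splits $J$ into
$$J'=(Q,t)\qquad\text{and}\qquad J''=(t,Q^2+Q),$$
of sizes $aQ-1$ and $cQ-1$. On $J'\cup J''$, the word $W$ is the indicator function of $R$.

### Power-freeness

Suppose that $W$ contains a power, and choose one of least order $m$.

**Case 1: $m\le14$.** Consecutive translates of $(Q-k,Q^2+Q)$ by multiples of $k$ overlap in $Q^2-1>14a$ positions. So, after a translation, the marks throughout the power agree with $T$. Lemma 5 gives $m\ge3$.

We claim that no two elements of $T$ differ by $mb$. By (3) and the identity $-c+d=Q-5c$, each element of $T$ can be written as $iQ+ec$, where

- $-6\le e\le-1$ for negative elements;
- $-1\le e\le4$ for nonnegative elements.

In passing from an element to a larger one, the change $\Delta e$ therefore lies in $[-5,10]$. If the two elements differ by $mb=mQ-2mc$, then $Q$ divides $\Delta e+2m$. But
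$$1\le\Delta e+2m\le38<Q.$$
This proves the claim.

Thus the windows contain no marks. Each has at least $3c$ positions, so both lie inside the unique gap $A$ of $T$. This is impossible, since the power has length $ma>A$.

**Case 2: $m\ge15$.** If $k\mid m$, take the letters of the power at the multiples of $k$ and subtract $1$ from each. This gives a power of order $m/k$ in $W$, contrary to minimality. Hence $k\nmid m$, and so $k\nmid mb$.

Each window has more than $3a$ positions and so contains at least three marks. The gaps $A$ and $D$, and the pairs $AC$, $CC$ and $CX$, each occur once per period of $S$. Since $k\nmid mb$, neither window contains a gap $A$, $C$ or $D$.

The marks outside $J+k\mathbb Z$ are those congruent to $Q^2+Q$, $0$, $a$ or $Q$ modulo $k$. Any three consecutive marks that include one of these span a gap $A$, $C$ or $D$. So each window lies in a translate of $J$. After translating, we may assume
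$$I'\subset J,\qquad I\subset J+hk,\qquad h\ge0.$$

The windows are longer than $P$, so $mb\equiv hk\pmod P$. As $b$ and $P$ are even and $k$ is odd, $h$ is even. Neither window contains a $2$, since that would force $k\mid mb$. Thus each of $I'$ and $I-hk$ lies in $J'$ or in $J''$.

*Suppose $h=0$.* Then $P\mid mb$, so $Q\mid m$. The windows have at least $cQ$ positions, so both lie in $J'$. But the power has length at least $aQ>|J'|$.

*Suppose $h\ge2$.* The number of positions between the windows is $m(c+d)<\frac32mc$.

- If $I'\subset J''$, this number is less than $\frac32cQ<k$. Yet all of $(k,2k]$ lies between the windows.
- If $I'\subset J'$, this number is less than $\frac32aQ$. It is also at least $2k+Q-t>2Q^2-aQ$. Hence $4Q<5a$, which says $c<d$.

Every case gives a contradiction, so $W$ is power-free.

### Leastness

We use induction on the position. By (1), Lemma 6 handles the lowering of every mark to $0$, except for the marks that end a gap $D$. Within a block $\varphi(n)$, the letters that the lemma requires to be $1$ are at $Q^2+2c$, at $Q^2+Q$, and at positions congruent to $3c+d$ or $7c+d$ modulo $P$. None of these positions is $t$ or $k$.

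Three kinds of lowering remain. The first two arguments apply in every block.

1. Lower $W(Q^2+Q)$ to $0$. The word on $(t,Q^2+Q]$ becomes the indicator of $R$. Shifting this interval back by $bQ$, a multiple of $P$, gives $((c+1)Q,(2c+1)Q]\subset J'$. So we obtain a power of order $Q$.
2. Lower $W(t)$ to $1$. The word on $(Q,t]$ then has length $aQ$ and period $P$, which divides $bQ$. It is a power of order $Q$.
3. Lower $W(kn)$ to $v+1$, where $0\le v<W(n)$. By induction, lowering $W(n)$ to $v$ creates a power ending at $n$. Its image under $\varphi$ is the required power.

Hence $W=\mathbf w_{a/b}$. It satisfies $(*)$ with $r=s=0$, so it is $k$-regular. ∎

## 5. Proof of Theorem 2

Here $c=3$, $d=1$, $(A,C,D,X,Y,Z)=(10,3,1,6,4,2)$ and
$$R=\{0,6,10,12,16,22\}+26\mathbb Z.$$
Let $W$ be the word described in the theorem. On the intervals
$$J_1=(13,273),\qquad J_2=(288,390),\qquad J_3=(430,\infty),$$
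its marks agree with $R+o_i$, where $(o_1,o_2,o_3)=(0,15,13)$. The remaining marks are
$$10,\ 13,\ 273,\ 275,\ 285,\ 288\qquad\text{and}\qquad 390,\ 395,\ \dots,\ 430.\tag{4}$$

### Power-freeness

Suppose that $W$ contains a power, and choose one of least order $m$.

**Step 1: $m\ge3$.** Suppose $m\le2$. The marks agree with $T$ on $[1,273)$ and with $T+275$ on $(13,390)$. By Lemma 5, the power ends at position $390$ or later. We have $W(j)\ne W(j-7m)$ at the following positions $j$:

- $m=1$: $\ 390,392,395,397,\dots,435,437$.
- $m=2$: $\ 390,395,\dots,435,441,445$.

The steps are at most $3m$, so $I$ lies beyond the end of the list. Then the power lies in $J_3$, contrary to Lemma 5.

**Step 2: neither window contains a gap $1$, $3$, $5$ or $10$.** The two copies of such a gap would start at positions congruent modulo $7$.

The gaps $1$ start at $272$ and $389$. The gaps $3$ start at $10$, $13$, $285$ and $288$. In each list the residues modulo $7$ are distinct. Only one gap $10$ lies between two marks.

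For a gap $5$ we would need $7m=35$. Then $I'$ has $15$ positions and contains $395$, so it contains $389$ or $404$. But $W(389)\ne W(424)$ and $W(404)\ne W(439)$.

**Step 3: each window contains at least two marks.** The only possible windows with no mark are $[1,9]$ and $[276,284]$, and $7\nmid275$.

Suppose each window contains exactly one mark. The two gaps adjacent to that mark have sum at least $3m+1$. If $m\ge4$, the two marks must be $10$ and $285$, which is again impossible. So $m=3$ and the marks differ by $21$.

If one of the marks lies between two gaps $5$, both windows carry $0^410^4$. Then both marks are among $395,400,\dots,430$, so they cannot differ by $21$.

Every other mark with adjacent gap sum at least $10$ is even if it is below $275$, and odd otherwise. The later mark is therefore odd and lies in $[275,295]$. It must be $275$ or $285$, because $291$ has gap sum $9$. But $254$ and $264$ are not marks.

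**Step 4: each window lies in one of $J_1,J_2,J_3$.** Otherwise, a window contains a mark from (4) together with an adjacent mark. By Step 2, these marks are $273$ and $275$, and the window starts at $273$. It then begins with $101000000$. This factor occurs only once in $W$, since every other gap $2$ is followed by a gap $4$ or $1$.

**Step 5: the phases agree.** Let $I'\subset J_i$ and $I\subset J_j$, where $i\le j$. There are $4m$ positions between the windows. Hence $m\ge11$ if $(i,j)=(2,3)$, and $m\ge40$ if $(i,j)=(1,3)$.

Put $\sigma=7m+o_i-o_j$. The sets $R$ and $R+\sigma$ agree on $3m\ge9$ consecutive integers. Their symmetric differences are as follows. Replacing $\sigma$ by $-\sigma$ only translates the symmetric difference.

| $\sigma$ | $R\triangle(R+\sigma)$ modulo $26$ |
|---|---|
| odd, or $8$ | contains $R$ |
| $2$ | $0,2,6,8,10,14,16,18,22,24$ |
| $4$ | $4,6,12,14,20,22$ |
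| $6$ | $0,2,10,18$ |
| $10$ | $12,20$ |
| $12$ | $0,2,6,8,10,16,18,24$ |

So either $\sigma\equiv0$, or $\sigma\equiv\pm10$ and $3m\le17$. In the second case $m\in\{3,4,5\}$. These values give $\sigma\equiv21,2,9$ if $i=j$, and $\sigma\equiv6,13,20$ if $(i,j)=(1,2)$. None is $\pm10$. Therefore
$$7m\equiv o_j-o_i\pmod{26}.$$

**Step 6: the remaining cases.**

- If $i=j\le2$, then $26\mid m$. The power has length at least $260$, which exceeds $|J_i|$.
- If $i=j=3$, then $26\mid m$. The positions $26n+403$ yield a power of order $m/26$, contrary to minimality.
- If $(i,j)=(1,2)$, then $m\equiv17\pmod{26}$. So $I$ has at least $51$ positions and contains $339$. But $W(339)=2$, and $J_1$ contains no $2$.
- If $(i,j)=(2,3)$, then $m\equiv22\pmod{26}$ and $3m\le101$, so $m=22$. Then $I'$ contains $339$, but $W(339+154)=W(493)=1$.
- If $(i,j)=(1,3)$, then $m\equiv13\pmod{26}$ and $40\le m\le86$, so $m=65$. Then $I\subset(468,728)$ has $195$ positions and so contains $663$. But $W(663)=W(10)+1=2$, and $J_1$ contains no $2$.

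Thus $W$ is power-free.

### Leastness

We prove by induction on $n$ that each lowering of $W(n)$ creates a power ending at $n$. We also prove that, *if $n\ne10$, this power can be chosen to avoid positions $1$ and $2$.*

Lemma 6 handles the lowering to $0$ of every mark except
$$273,\quad 390,\ 395,\ \dots,\ 435,\quad 439,\quad 441.$$
The letters that it requires to be $1$ are at $266$, at $273$, and at positions congruent to $o_i+10$ or $o_i+22$ modulo $26$ in $J_i$. All of these are $1$. The powers that it supplies for $n=13,16,22$ start at positions $4,7,3$. For later marks, they start after position $10$.

The next table treats the remaining marks and two lowerings to $1$.

| Position | New letter | Order | Reason |
|---|---|---|---|
| $273$ | 0 | 26 | $(13,273]$ has period $26$ |
| $390$ | 0 | 17 | $(220,271]$ and $(339,390]$ agree |
| $395,400,\dots,435$ | 0 | 1 | both windows carry $000$ |
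| $439$ | 0 | 5 | $(389,439]$ carries $(10000)^{10}$ |
| $441$ | 0 | 2 | both windows carry $000100$ |
| $339$ | 1 | 17 | $(169,220]$ and $(288,339]$ agree |
| $663$ | 1 | 65 | $(13,208]$ and $(468,663]$ agree |

The three agreements follow from $119\equiv o_2$ and $455\equiv o_3\pmod{26}$, together with $W(3)=\dots=W(9)=0$.

It remains to lower $W(26n+403)$ to $v+1$, where $n\ne10$ and $0\le v<W(n)$. By induction, lowering $W(n)$ to $v$ creates a power of some order $m$ on an interval $(s,n]$ with $s\ge2$. The interval $(26s+403,\,26n+403]$ lies in $J_3$, and after the lowering it carries a power of order $26m$. ∎

## 6. Proof of Theorem 3

Now $a/b>1$ is arbitrary and $W=\mathbf w_{a/b}$. Call $(n,m)$ an *obstruction* if some lowering of $W(n)$ creates a power of order $m$ ending at $n$. In that case
$$W(j)=W(j-mb)\quad(n-mc<j<n),\qquad W(n-mb)<W(n).$$

We use the Fine–Wilf theorem [FW]: a word with periods $e$ and $f$ and length at least $e+f-\gcd(e,f)$ has period $\gcd(e,f)$.

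**The growth bound.** Let $W(n)=K\ge1$. Choose one obstruction for each smaller letter. Their orders are distinct, say $m_1<\dots<m_K$, and the letters $W(n-m_jb)$ are distinct. We claim that
$$m_{j+2}>\alpha m_j.\tag{5}$$

Let $p,q,r$ be $m_jb,\ m_{j+1}b,\ m_{j+2}b$. Let $z$ be the word on $(n-m_jc,n)$. It occurs immediately before each of the positions $n-p$, $n-q$ and $n-r$. Put $e=r-q$ and $f=q-p$.

If (5) fails, then $e+f\le m_jc=|z|+1$. So $e,f\le|z|$, and $z$ has periods $e$ and $f$. It therefore has period $\gcd(e,f)$. Now $W(n-r)$ is the $e$th letter from the end of $z$, and $W(n-q)$ is the $f$th. These letters are equal, a contradiction.

By (5),
$$m_K\ge\alpha^{K/2-1}.\tag{6}$$
Hence $n\ge am_K\ge\alpha^{K/2}$, which is the first assertion.

**The frequency bound.** Fix an integer $L\ge1$. We count obstructions with $n\le N$ and $2L\le m<4L$.

The interval $(n-mc,n)$ contains a block $B=(iL,(i+1)L]$, and the word on $B$ also occurs on $B-mb$. Distinct occurrences of a word of length $L$ are more than $L/a$ apart. Otherwise $W$ would contain a word $x^a$, which is an $a/b$-power of order $|x|$. So each block $B$ admits at most $2ab$ values of $m$.

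The pair $(B,m)$ determines $n$ as the first position after $B$ where $W(n)\ne W(n-mb)$. There are therefore at most $2abN/L$ such obstructions.

The assertion is trivial for $K\le2$. For $K\ge3$, (6) shows that every position with $W(n)\ge K$ has an obstruction of order at least $\alpha^{K/2-1}>1$. Summing over the powers of two $L$ with $4L>\alpha^{K/2-1}$ gives at most
$$2abN\cdot8\alpha^{1-K/2}=16a^2N\alpha^{-K/2}$$
positions. ∎

## 7. Proof of Theorem 4

We return to numbering positions from $0$. Call a relation on the nonnegative integers *recognizable* if a finite automaton accepts it when reading base-$k$ expansions in parallel.

We use the Büchi–Bruyère theorem [BHMV]. Linear equations, linear inequalities and the relation "$E$ is a power of $k$ dividing $x$" are recognizable. Recognizable relations are effectively closed under first-order definitions, and first-order sentences about them are decidable. This theorem is a standard tool for words over finite alphabets [CRS]. Our task is to handle unbounded letters.

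**A normal form.** For $n\ge s$, put
$$f(n)=k(n-s)+r+k-1,\qquad t(n)=f(n)-n.$$
The function $t$ is affine with slope $k-1$, and it satisfies $t(n)\ge t(s)>0$ and $t(f(n))=k\,t(n)$.

Each $n\ge s$ can be written uniquely as $f^e(n_0)$, where $n_0\ge s$ is not in the image of $f$. By $(*)$,
$$w(n)=w(n_0)+\sum_{j<e}\delta\bigl(f^j(n_0)-s\bigr).$$
Here $w(n_0)$ is either an initial value or $\gamma(n_0-r)$.

Let $\ell$ be the period of $\delta$, and choose $g$ with $\ell\mid k^g$. For $j\ge g$, the residue of $f^j(n_0)$ modulo $\ell$ is independent of both $j$ and $n_0$. Hence
$$w(n)=\mu\,e(n)+\beta(n)$$
for a computable constant $\mu$. The term $\beta(n)$ depends only on $\min(e,g)$, on $n_0\bmod\ell$ and on $w(n_0)$, so it takes finitely many values. For $n<s$, put $e(n)=0$ and $\beta(n)=w(n)$.

**Comparisons of letters are recognizable.** For $n\ge s$, the number $k^{e(n)}$ is the largest power $E$ of $k$ such that $E\mid t(n)$ and $E\,t(s)\le t(n)$. Indeed, for any such $E$, the quotient $t(n)/E$ is at least $t(s)$ and is congruent to $t(s)$ modulo $k-1$. It therefore equals $t(n')$ for some $n'\ge s$. So the relation $E=k^{e(n)}$ is recognizable.

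The digits of $t(n_0)$ are those of $t(n)$ with the last $e(n)$ digits removed. An automaton reading $t(n)$ and $k^{e(n)}$ can thus find $n_0$ modulo any fixed integer, and compare $n_0$ with any constant. It can therefore compute $\beta(n)$.

Once $\beta(i)$ and $\beta(j)$ are fixed, each of the conditions
$$w(i)=0,\qquad w(i)=w(j),\qquad w(i)=w(j)+1,\qquad w(i)<w(j)$$
is either constant or a linear equation or inequality in $k^{e(i)}$ and $k^{e(j)}$. So all four relations are effectively recognizable.

**The sentence to decide.** Let $F_n$ be the set of letters $w(n-mb)$, taken over all $m\ge1$ such that $ma\le n+1$ and $w(j)=w(j-mb)$ for $n-mc<j<n$. The sequence equals $\mathbf w_{a/b}$ if and only if each $w(n)$ is the least nonnegative integer outside $F_n$. Equivalently, for every $n$:

- $w(n)\notin F_n$;
- $0\in F_n\cup\{w(n)\}$;
- if $v\in F_n$ and $v<w(n)$, then $v+1\in F_n\cup\{w(n)\}$.

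Quantifying over the orders $m$ instead of the letters $v$ turns this into a first-order sentence in the four relations above. It is therefore decidable. ∎
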